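\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\curl}{\nabla\times}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Metastability of the Higgs Vacuum and Vortex-like Droplets in an Abelian Model with a Lorentz-Breaking Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Abelian Higgs model with a Chern-Simons-type Lorentz- and CPT-breaking term is examined beyond the quadratic approximation. For a time-like background of length $\mu$, the Higgs vacuum is never the ground state. We prove that an energy barrier protects it against all finite-energy configurations, vortices included, exactly when $\mu<2M$, where $M$ is the vector mass. The barrier is of order $(2M-\mu)/\mu^{3}$ throughout this range. Its leading term at small $\mu$ is identified for every Higgs mass, and the WKB exponent for tunnelling is shown to be of order $\mu^{-4}$.
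\end{abstract}
Pacs: 11.15.-q, 11.30.Cp, 11.15.Ex, 11.27.+d

\section{Introduction}

Lorentz and CPT symmetries are closely tied to the positivity of energy, so a field theory that gives them up must be checked for stability. In the gauge sector of the Standard-Model Extension \cite{CK}, the simplest term that breaks both is that of Carroll, Field and Jackiw \cite{CFJ},
\be
\Sigma_{CS}=-\frac14\int d^4x\,\varepsilon^{\mu\nu\kappa\lambda}c_\mu A_\nu F_{\kappa\lambda},\label{cs}
\ee
with $c_\mu$ a fixed four-vector.

For a massless photon, Adam and Klinkhamer \cite{AK} found a consistent quantization for purely space-like $c_\mu$, and none for time-like $c_\mu$. Ba\^eta Scarpelli, Belich, Boldo and Helay\"el-Neto \cite{BBBH} gave the photon a mass $M$ by spontaneous symmetry breaking. From the tree-level propagator they concluded that only a space-like $c_\mu$ is admissible, and they went on to discuss vortices. Later work on the massive field enlarged the admissible region \cite{Alf,CMNP,Fer}. In particular, Colladay, McDonald, Noordmans and Potting \cite{CMNP} showed that the free massive field is microcausal and can be quantized without runaway modes whenever $c^2<4M^2$, in the normalization (\ref{cs}).

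These analyses treat the mass as a fixed parameter. A Higgs mass is different, because a strong magnetic field destroys the condensate that produces it. This raises three questions:
\begin{itemize}
\item For which $c_\mu$ is the vacuum protected against all fluctuations, including those in which the scalar field has zeros?
\item How high is the barrier that protects it?
\item How strongly is tunnelling through this barrier suppressed?
\end{itemize}

The closest earlier work comes from dense fermionic matter, where a chemical potential induces the time-like form of (\ref{cs}). Rubakov and Tavkhelidze \cite{RT,Rub} found the linear instability at $c^2>4M^2$. They also constructed droplets of symmetric phase whose energy grows as $N_{CS}^{3/4}$ with the Chern-Simons number. These droplets already show that the energy is unbounded below for time-like $c_\mu$, and they suggest a barrier of order $|c|^{-3}$. Being trial configurations, they bound it only from above. Schmid and Shaposhnikov \cite{SS} computed such solitons numerically and proposed a lower bound of Vakulenko-Kapitanskii type \cite{VK}. Their bound rests on a physical assumption about the average magnetic field, and it lies a factor of three below their numerical energies. They left open whether networks of vortices have lower energy.

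Here we answer the three questions with no ansatz for the fields. We prove a sharp small-energy inequality for the Chern-Simons number and determine the exact leading coefficient of the $N_{CS}^{3/4}$ law, as the value of a macroscopic variational problem. The range and the height of the barrier follow. We also show that vortex networks do have lower energy when the Higgs boson is heavy.

The paper is organized as follows. Section 2 sets up the model and states the results. Section 3 finds the range of metastability. Section 4 treats large vortex-like configurations and the height of the barrier. Section 5 gives explicit constants and the tunnelling exponent, and Section 6 contains our Concluding Comments.

\section{The Gauge-Higgs Model and its energy}

We consider the action of \cite{BBBH},
\be
\Sigma=\int d^4x\left\{-\frac14F_{\mu\nu}F^{\mu\nu}+|D_\mu\varphi|^2-\lambda\left(|\varphi|^2-a^2\right)^2\right\}+\Sigma_{CS},
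\ee
where $\varphi$ has charge $q$. The masses are $M^2=2q^2a^2$ and $m_H^2=4\lambda a^2$, and we put $\beta=m_H^2/M^2>0$. We measure lengths in units of $1/M$, $c_\mu$ in units of $M$, $A_\mu$ in units of $M/q$ and $\varphi$ in units of $a$. Energies then come in units of $M/q^2$, and actions in units of $1/q^2$. With $\B=\curl\A$ and $\D=\nabla-i\A$, define
\be
w=\frac12|\B|^2+\frac12|\D\varphi|^2+V,\qquad V=\frac\beta8\left(1-|\varphi|^2\right)^2,
\ee
\be
\cE=\int w\,d^3x,\qquad \cH=\int\A\cdot\B\,d^3x .
\ee
The helicity $\cH$ is gauge invariant and equals $16\pi^2N_{CS}$ in the convention of \cite{SS}.

Let $\Theta^{\mu\nu}$ be the symmetric stress tensor of the model with $c_\mu=0$. For a suitable orientation of space, the field equations give $\partial_\mu\Theta^{\mu\nu}=-c^\nu\,\mathbf E\cdot\B$, while $d\cH/dt=-2\int\mathbf E\cdot\B$. As in \cite{CFJ}, the conserved four-momentum is therefore
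\be
P^\nu=\int\Theta^{0\nu}d^3x-\frac12c^\nu\cH .
\ee
We now separate the three types of background.

If $c_\mu$ is space-like, there is a frame with $c^0=0$, and there $P^0\ge0$. If $c_\mu$ is light-like, say future-directed, then $c_\nu P^\nu=\int c_\nu\Theta^{0\nu}\ge0$ by the dominant energy condition. In both cases the vacuum is an absolute minimum of a conserved charge.

If $c_\mu$ is time-like, we go to the frame where $c^\nu=(\mu;\mathbf 0)$, and take $\mu>0$ by parity. Then
\be
P^0=T+U,\qquad T=\frac12\int\left(|\mathbf E|^2+|D_0\varphi|^2\right)d^3x,\qquad U=\cE-\frac\mu2\cH .
\ee
Small oscillations have $\omega^2=k^2+1\mp\mu k$ in the transverse sector, $k^2+1$ in the longitudinal one and $k^2+\beta$ in the Higgs one. For $\mu<2$ they are ordinary positive-energy oscillators, as in \cite{CMNP}. The coincidence of poles noticed in \cite{BBBH} is the degeneracy of the three vector modes at $k=0$. The rest of the paper concerns the full functional $U$.

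By a \emph{configuration} we mean a pair $\A\in H^1(\mathbb R^3)$, $\varphi\in H^1_{\rm loc}(\mathbb R^3)$ with $\cE<\infty$. Here $H^1$ is the space of square-integrable functions with square-integrable gradient. The estimate (\ref{crude}) below shows that every finite-energy field takes this form in the Coulomb gauge. A \emph{path} is a family of configurations along which $\A$ is continuous in $H^1$, $\varphi$ in $L^2_{\rm loc}$, and $\D\varphi$ and $1-|\varphi|^2$ in $L^2$. Thus $\cE$ and $\cH$ are continuous along paths, and any family with $\A$ and $\varphi-1$ continuous in $H^1$ is a path. The barrier and the least energy at given helicity are
\be
\Delta(\mu)=\inf_{\rm paths}\ \max U,\qquad I(h)=\inf\{\cE:\ \cH=h\},
\ee
where the paths start at the vacuum and end at a configuration with $U<0$.

Let $f(b)$ be the least energy per unit area of the planar Abelian Higgs model at mean magnetic field $b$, defined precisely in Section 4. Put
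\be
\cF[\A]=\int f(|\B|)\,d^3x,\qquad K(\beta)=\inf\left\{\frac{\cF[\A]}{\cH[\A]^{3/4}}:\ \A\in H^1,\ \cH[\A]>0\right\}.\label{K}
\ee
Throughout, $C$ and $C'$ are positive constants that may change from line to line. They may depend on $\beta$, unless we say otherwise, but never on $\mu$. We shall prove the following statements for every $\beta>0$.

\medskip\noindent
{\bf (I)} There is an $\cE_*>0$ such that $|\cH|\le\cE$ whenever $\cE\le\cE_*$. The coefficient 1 cannot be lowered.

\medskip\noindent
{\bf (II)} We have $0<K<\infty$, and $I(h)/h^{3/4}\to K$ as $h\to\infty$.

\medskip\noindent
{\bf (III)} The barrier vanishes for $\mu\ge2$. For $0<\mu<2$,
\be
C'\,\frac{2-\mu}{\mu^3}\le\Delta(\mu)\le C\,\frac{2-\mu}{\mu^3},\qquad
\lim_{\mu\to0}\mu^3\Delta(\mu)=\Gamma(\beta)\equiv\frac{27}{32}K^4 .\label{main}
\ee

\noindent
{\bf (IV)} For $\beta\le1$, $\Gamma(\beta)=\beta\,\Gamma(1)$, with $2\pi^2\le\Gamma(1)<47.6$. For $\beta\ge1$, $\Gamma(\beta)\ge\Gamma(1)$. For $\beta\ge2$, $\Gamma(\beta)\le C\ln^2\beta$ with $C$ independent of $\beta$.

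\medskip\noindent
{\bf (V)} The WKB exponent $S(\mu)$, defined in (\ref{wkb}), obeys $S\le C\mu^{-4}$ for $\mu\le2$, and
\be
\liminf_{\mu\to0}\mu^4S(\mu)\ge\frac{2048}{315}K^4>152\min(1,\beta).\label{Sb}
\ee

\section{Stability analysis in the time-like case}

To bound $|\cH|$ by an increasing function of $\cE$, we may make three simplifications. A reflection reverses the sign of $\cH$. A gauge transformation gives $\nabla\cdot\A=0$. Finally, replacing $\varphi$ by $\varphi/|\varphi|$ wherever $|\varphi|>1$ does not increase $w$, so we may assume $\rho=|\varphi|\le1$.

The unitary gauge is not available when $\varphi$ has zeros. We work instead with the gauge-invariant current and vorticity,
\be
\J={\rm Im}(\bar\varphi\,\D\varphi),\qquad
\W=\B+\curl\J=(1-|\varphi|^2)\B+{\rm Im}\left(\overline{\D\varphi}\times\D\varphi\right).\label{W}
\ee
The last equality follows from $[D_j,D_k]=-i\varepsilon_{jkl}B_l$. It holds in the sense of distributions for any bounded $\varphi\in H^1_{\rm loc}$. Since $|{\rm Im}(\overline{\D\varphi}\times\D\varphi)|\le|\D\varphi|^2$, we have
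\be
\|\J\|_2^2\le2\cE,\qquad\|\W\|_1\le C\cE .\label{JW}
\ee
In momentum space, $|\hat\A|=|\hat\B|/|k|\le C\cE/|k|+|\hat\J|$. We use this for $|k|\le1$, and $|\hat\A|\le|\hat\B|$ for $|k|\ge1$. The result is
\be
\|\A\|_2\le C(\cE^{1/2}+\cE),\qquad|\cH|\le C(\cE+\cE^{3/2}).\label{crude}
\ee

\subsection*{The inequality at small energy}

Let $\X$ be the part of $\A$ with positive helicity and $|k|\le3$. Put $\B'=\B-\curl\X$, and define $\Z$ by $\hat\Z=\hat\X/|k|$, so that $\curl\Z=\X$. Write
\[
\eta=\|\X\|_2,\qquad s=\|\curl\X-\X\|_2 .
\]
By (\ref{crude}), $\eta$ is small when $\cE$ is small, and we assume $\eta\le1$. The Cauchy-Schwarz inequality in momentum space gives
\be
\|\X\|_\infty+\|\curl\X\|_\infty+\|\Z\|_\infty\le C\eta .\label{sup}
\ee
The modes in $\B'$ have negative helicity or $|k|>3$, so they contribute at most $\frac13\|\B'\|_2^2$ to $\cH$. Therefore
\be
\frac12\|\B\|_2^2-\cH\ge\frac12s^2-\frac12\eta^2+\frac16\|\B'\|_2^2 .\label{mag}
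\ee

The term $-\eta^2/2$ must be compensated by the scalar field. Let $N=\{\rho<1/2\}$ and $u=\varphi/\max(\rho,1/2)$. Let $\J_u$ and $\W_u$ be given by (\ref{W}) with $u$ in place of $\varphi$. Outside $N$ we have $|u|=1$ and $\D u=iu\J_u$ almost everywhere. Hence $\W_u=0$ there, and
\be
\frac12|\D\varphi|^2\ge\frac12\rho^2|\J_u|^2\ge-\J_u\cdot\X-\frac{|\X|^2}{2\rho^2}
\ge-\J_u\cdot\X-\frac12|\X|^2-2(1-\rho^2)|\X|^2 .\label{out}
\ee
Inside $N$ we have $u=2\varphi$, and so
\be
|\W_u|\le|\B|+4|\D\varphi|^2,\qquad|\J_u|\le2|\D\varphi|,\qquad V\ge9\beta/128 .\label{in}
\ee
In particular $\W_u$ is integrable. Pairing the relation $\curl\J_u=\W_u-\B$ with $\Z$ in momentum space gives
\[
-\int\J_u\cdot\X=\eta^2-\int_N\W_u\cdot\Z .
\]
We integrate (\ref{out}) over the complement of $N$ and add (\ref{mag}). The terms in $\eta^2$ cancel, and we obtain
\be
\cE-\cH\ge\frac12s^2+G-2\int(1-\rho^2)|\X|^2-\int_N\left(|\W_u||\Z|+|\J_u||\X|\right),\label{key}
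\ee
where
\[
G=\frac16\|\B'\|_2^2+\frac12\int_N|\D\varphi|^2+\int V .
\]
By (\ref{sup}) and (\ref{in}), on $N$ we have
\[
|\W_u|+|\J_u|\le C\left(1+|\B'|^2+|\D\varphi|^2\right)\le C\left(V+|\B'|^2+|\D\varphi|^2\right).
\]
The last integral in (\ref{key}) is thus at most $C\eta G$.

For the other negative term we use the Stein-Tomas theorem \cite{Stein}. It states that the $L^4(\mathbb R^3)$ norm of $\int_{S^2}g(\omega)e^{i\omega\cdot x}d\omega$ is at most $C\|g\|_{L^2(S^2)}$. (It has been used in a similar way for fourth-order Schr\"odinger equations \cite{FJMM}.) Let $g(r)^2=r^2\int_{S^2}|\hat\X(r\omega)|^2d\omega$, so that $\int g^2dr=\eta^2$ and $\int(r-1)^2g^2dr=s^2$. Applying the theorem on each sphere $|k|=r$, and then the Cauchy-Schwarz inequality with weight $t^2+(r-1)^2$, we find
\[
\|\X\|_4^2\le C\left(\int_0^3r^{1/4}g\,dr\right)^2\le\frac Ct\left(t^2\eta^2+s^2\right).
\]
The choice $t=s/\eta$ gives $\|\X\|_4^2\le C\eta s$. Since $\|1-\rho^2\|_2\le CG^{1/2}$, eq. (\ref{key}) becomes
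\be
\cE-\cH\ge\frac12s^2+G-C\eta\,sG^{1/2}-C\eta G .
\ee
This is non-negative for small $\eta$, which proves the inequality in (I).

For $\mu<2$ it follows that $U\ge(1-\mu/2)\cE$ as long as $\cE\le\cE_*$. A path that reaches $U<0$ must therefore cross the level $\cE=\cE_*$, and
\be
\Delta(\mu)\ge(1-\mu/2)\,\cE_* .\label{low2}
\ee
The same argument gives non-linear stability. Consider a solution that is continuous in time in the above sense and conserves $P^0$. If it starts with $\cE<\cE_*$ and $P^0<(1-\mu/2)\cE_*$, it can never reach $\cE=\cE_*$. It then obeys $T+(1-\mu/2)\cE\le P^0$ for as long as it exists.

\subsection*{Two paths out of the vacuum}

Near $\mu=2$ we use an elongated helical wave packet. Fix a non-zero smooth function $\chi_0$ of compact support, with $0\le\chi_0\le1$. For large $\ell$, put $\chi=\chi_0(x_1/\ell,x_2/\ell,x_3/\ell^2)$ and
\[
\n=(\sin x_3,\cos x_3,0),\qquad g=(\nabla\chi\times\n)_3,\qquad\Y=\chi\n+g\,\mathbf e_3 .
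\]
Since $\curl\n=\n$, we have
\[
\curl\Y-\Y=\partial_3\chi\,\mathbf e_3\times\n+\nabla g\times\mathbf e_3 .
\]
This is $O(\ell^{-2})$ on a volume $O(\ell^4)$, so its $L^2$ norm stays bounded. Take $\A=t\Y$ and $\varphi=1-\sigma$, where $\sigma=t^2\chi^2/\beta$ and $0\le t\le\sqrt\beta$. Then
\[
\cE-\cH=\frac12\|\B-\A\|_2^2+\int\left\{\frac12|\nabla\sigma|^2-\frac12(1-\varphi^2)|\A|^2+V\right\}d^3x .
\]
Because $|\A|^2\ge\beta\sigma$, the last two terms in the braces add up to at most $-\frac\beta8\sigma^2(4-\sigma^2)\le-\frac38\beta\sigma^2$. The gradient term contributes $O(t^4\ell^2)$. Also $\cH=t^2\left(\|\Y\|_2^2+O(\ell^2)\right)$, and $\|\Y\|_2^2$ is of order $\ell^4$. Letting $t\to0$ and then $\ell\to\infty$ gives $\cE/\cH\to1$, which completes the proof of (I).

With $\delta=\max(2-\mu,0)$ and $\ell$ large, these estimates give
\[
U=(\cE-\cH)+(1-\mu/2)\cH\le Ct^2(1+\delta\ell^4)-C't^4\ell^4 .
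\]
The right side turns negative at $t^2=O(\ell^{-4}+\delta)$, which lies in the allowed range when $\delta$ is small. Its maximum is $O\left(\ell^{-4}(1+\delta\ell^4)^2\right)$. For $\mu\ge2$ we let $\ell\to\infty$ and find $\Delta=0$. For $\mu$ slightly below 2 we take $\ell^4=1/\delta$ and find
\be
\Delta(\mu)\le C(2-\mu).\label{up2}
\ee

The second path is a growing droplet, as in \cite{RT}. Fix a smooth field $\A_0$ of compact support and positive helicity. Fix also a smooth real function $\xi_0$ that vanishes on this support and equals 1 far away. The configurations
\be
\A=R\,\A_0(x/R),\qquad\varphi=\xi_0(x/R)\label{drop}
\ee
tend to the vacuum as $R\to0$. They have $\cE=\alpha_1R+\alpha_2R^3$ and $\cH=\alpha_3R^4$, with positive constants $\alpha_i$. So $U$ is unbounded below for every $\mu>0$. For $\mu\le2$ it is already negative at $R=C/\mu$, whence
\be
\Delta(\mu)\le C\mu^{-3}.\label{up0}
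\ee

\section{Vortex-like configurations and the height of the barrier}

At small $\mu$ the droplets are much larger than the core of a vortex, and their interior may be filled with vortices or with domains of the two phases. We now average over this structure. The methods are those of $\Gamma$-convergence, which has been applied to three-dimensional superconductors in other regimes \cite{GL}. Here $\beta$ is fixed, the domain is all of space, and the constraint is the non-local quantity $\cH$.

\subsection*{The bulk energy}

A \emph{pattern} of mean field $b$ is a planar configuration of class $H^1_{\rm loc}$, with potential $\frac b2(-x_2,x_1)+\mathbf p$ and scalar field $\psi$, $|\psi|\le1$. We require $\mathbf p$, $|\psi|$, $|\D\psi|$ and $\J$ to be periodic on some square lattice. We define $f(b)$ as the infimum of the mean value $\langle w\rangle$ over such patterns. Charge conjugation makes $f$ even. The vacuum and the state $\psi=0$ give
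\be
f(0)=0,\qquad 0\le f(b)\le\frac{b^2}2+\frac\beta8 .\label{normal}
\ee

Any planar $H^1$ configuration on a square of side $L\ge2$ obeys
\be
f(\langle B\rangle)\le\langle w\rangle+CL^{-1/2}\left(1+\langle w\rangle\right).\label{glue}
\ee
To see this, truncate $\varphi$ so that $|\varphi|\le1$. Multiply it by a cut-off $\chi$ that rises linearly from 0 on the boundary to 1 at unit distance from it. We have $\|\D(\chi\varphi)\|_2\le\|\D\varphi\|_2+2L^{1/2}$, and $\int V$ grows by $O(L)$ at most. This accounts for the error in (\ref{glue}). Now repeat $B$ periodically, and solve $\curl\mathbf p=B-\langle B\rangle$ with $\mathbf p$ periodic. On each square the new potential differs from the translated old one by a gradient, so we can insert there a gauge transform of $\chi\varphi$. The pieces vanish on the edges and join into a pattern.

The function $f$ is convex. Take patterns of mean fields $b_1$ and $b_2$, and let $0<t<1$. In a square of side $L$, place two disjoint rectangles made of whole cells of the two patterns. Give them areas $tL^2-O(L)$ and $(1-t)L^2-O(L)$, leaving free an area of at least $L$. In each rectangle, keep the magnetic field and cut $\psi$ off as above. In the free region put $\varphi=0$, and give $B$ the constant value that makes $\langle B\rangle=tb_1+(1-t)b_2$. This value stays bounded as $L\to\infty$. Choose an $H^1$ potential for $B$ and adjust the gauge in each rectangle. Eq. (\ref{glue}) then gives convexity in the limit $L\to\infty$.

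For a lower bound we use Bogomolny's completion of the square \cite{Bog}. Let $\gamma=\frac12\min(1,\sqrt\beta)$ and $\rho=|\psi|$. By (\ref{W}),
\[
\frac12|\D\psi|^2\ge\gamma|\D\psi|^2\ge\gamma\left[W-(1-\rho^2)B\right],
\]
and $V\ge\frac12\gamma^2(1-\rho^2)^2$. Hence $w\ge\gamma W+\frac12\left[B-\gamma(1-\rho^2)\right]^2$. Since $\langle W\rangle=\langle B\rangle=b$, Jensen's inequality gives, for $b\ge0$,
\be
f(b)\ge f_\gamma(b)\equiv\begin{cases}\gamma b,&b\le\gamma,\\ \frac12(b^2+\gamma^2),&b\ge\gamma.\end{cases}\label{fg}
\ee
For $\beta\le1$, eq. (\ref{normal}) and convexity show that $f=f_\gamma$, the familiar energy of a type I superconductor. For every $\beta$, minimizing $f_\gamma(b)/b^{3/2}$ gives
\be
f(b)\ge2\cdot3^{-3/4}\gamma^{1/2}\,|b|^{3/2}.\label{f32}
\ee
The Sobolev inequality implies $|\cH|\le C\|\B\|_{3/2}^2$, so $K>0$. By (\ref{normal}), (\ref{fg}) and convexity, $\cF[\A]$ is finite exactly when $\B\in L^1$, and so $K<\infty$. Convexity and (\ref{normal}) also give $|f(b)-f(b')|\le C(1+|b|+|b'|)|b-b'|$. Thus $\cF$ is continuous for $\B$ in $L^1\cap L^2$.

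Finally, consider a three-dimensional configuration on a cube of side $L\ge2$, with one edge along a unit vector $\n$. Apply (\ref{glue}) to almost every section orthogonal to $\n$, and average using convexity. Since $w$ is at least the planar energy density of the section,
\be
f(\langle\B\cdot\n\rangle)\le\langle w\rangle+CL^{-1/2}\left(1+\langle w\rangle\right).\label{cube}
\ee

\subsection*{Lower bound on the energy}

We claim that, for every $\eps>0$, there is a constant $C_\eps$ such that all configurations obey
\be
|\cH|\le(1+\eps)\left(\cE/K\right)^{4/3}+C_\eps\,\cE .\label{VK}
\ee
In view of (\ref{crude}), it suffices to take a sequence with $\cE_n\to\infty$, in the Coulomb gauge and with $|\varphi_n|\le1$, and to prove
\be
\limsup_n\ \cH_n/\cE_n^{4/3}\le K^{-4/3}.\label{goal}
\ee
We pass to a subsequence that realizes the upper limit. Put $R_n=\cE_n^{1/3}$ and
\[
\tilde\A_n(y)=R_n^{-1}\A_n(R_ny),\qquad\tilde\B_n(y)=\B_n(R_ny),\qquad\tilde w_n(y)=w_n(R_ny).
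\]
Then $\int\tilde w_n=1$, $\|\tilde\B_n\|_2^2\le2$ and $\cH[\tilde\A_n]=\cH_n/\cE_n^{4/3}$.

We first show that no helicity can be carried by fields that spread out. Let $\Pi$ denote convolution with a fixed Gaussian of unit integral, in the original variable $x$. By (\ref{W}),
\[
\B_n=\Pi\W_n+\curl\Y_n,\qquad\Y_n=\A_n-\Pi\A_n-\Pi\J_n .
\]
From (\ref{JW}) and $\Pi\W_n=\Pi\B_n+\curl\Pi\J_n$, we get
\[
\|\Pi\W_n\|_1\le C\cE_n,\qquad\|\Pi\W_n\|_2+\|\Y_n\|_2\le C\cE_n^{1/2}.
\]
After rescaling, this reads
\be
\tilde\B_n=\tilde\W_n+\curl\tilde\Y_n,\qquad\|\tilde\W_n\|_1+\|\tilde\W_n\|_2\le C,\qquad\|\tilde\Y_n\|_2\le C/R_n .\label{split}
\ee
The argument that led to (\ref{crude}) now shows that $\tilde\A_n$ is bounded in $H^1$. Moreover $\tilde\W_n$ is bounded in $L^{3/2}$, so every $\mathbf r\in H^1$ satisfies
\be
\left|\int\mathbf r\cdot\tilde\B_n\right|\le C\|\mathbf r\|_3+CR_n^{-1}\|\curl\mathbf r\|_2 .\label{rem}
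\ee

We next use the profile decomposition of a bounded sequence in $H^1(\mathbb R^3)$ \cite{prof}. It states that, along a subsequence, there are at most countably many fields $\V_j\in H^1$ and points $y_n^j$ such that:
\begin{itemize}
\item $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, and $\tilde\A_n(\cdot+y_n^j)\to\V_j$ weakly in $H^1$;
\item the remainders $\mathbf r_n^l=\tilde\A_n-\sum_{j\le l}\V_j(\cdot-y_n^j)$ obey $\limsup_n\|\mathbf r_n^l\|_3\to0$ as $l\to\infty$.
\end{itemize}
Insert this decomposition for the factor $\tilde\A_n$ in $\int\tilde\A_n\cdot\tilde\B_n$. Weak convergence and (\ref{rem}) give
\be
\lim_n\cH[\tilde\A_n]\le\sum_j\max\left(\cH[\V_j],0\right).\label{sum}
\ee

Along a further subsequence, each measure $\tilde w_n(y+y_n^j)\,d^3y$ converges weakly to a measure $\nu_j$, of total mass $m_j$. The centres move apart, so $\sum_jm_j\le1$. A fixed closed cube $Q$ in the variable $y$ has a side that tends to infinity in the variable $x$. If $Q$ has an edge along $\n$, eq. (\ref{cube}) therefore yields
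\[
|Q|\,f\left(\langle(\curl\V_j)\cdot\n\rangle_Q\right)\le\nu_j(Q).
\]
Shrink $Q$ to a point, for each $\n$ in a countable dense set of directions. By Lebesgue's differentiation theorem, the density of $\nu_j$ is at least $f(|\curl\V_j|)$ almost everywhere. Thus $\cF[\V_j]\le m_j$, and the definition of $K$ gives
\[
\cH[\V_j]\le(m_j/K)^{4/3}\le m_jK^{-4/3}.
\]
Together with (\ref{sum}), this proves (\ref{goal}) and hence (\ref{VK}).

\subsection*{A path that attains the bound}

In (\ref{K}) it is enough to use potentials that are continuous, piecewise affine and of compact support. Indeed, let $\A\in H^1$ be in the Coulomb gauge, with $\B\in L^1$. Then $\A$ is the Biot-Savart integral of $\B$, whose kernel $\mathcal K$ is homogeneous of degree $-2$. Since $\B$ is integrable and divergence-free, $\int\B=0$. Therefore
\[
\frac1R\int_{R<|x|<2R}|\A|\,d^3x\le\int d^3y\,|\B(y)|\ \frac1R\int_{R<|x|<2R}|\mathcal K(x-y)-\mathcal K(x)|\,d^3x .
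\]
The last factor is uniformly bounded, and it tends to zero as $R\to\infty$ at fixed $y$. So the left side tends to zero. Cutting $\A$ off smoothly at radius $R$ then approximates $\A$ in $H^1$ and $\B$ in $L^1$. Smoothing, followed by linear interpolation on a fine regular triangulation, does the same. Both $\cF$ and $\cH$ are continuous under these approximations.

Fix such an $\A$ with $\cH[\A]>0$, and fix $\eps>0$. The field $\A$ vanishes outside a cube $\Omega$, which is divided into finitely many tetrahedra $T_i$. On $T_i$ the magnetic field is a constant $b_i\n_i$, with $b_i\ge0$ and $|\n_i|=1$. On the dilated tetrahedron $RT_i$,
\[
R\A(x/R)=\frac12b_i\,\n_i\times x+\nabla\theta_i^R,
\]
where $\theta_i^R$ is a quadratic polynomial that depends continuously on $R$. In the plane orthogonal to $\n_i$, choose a pattern $(\mathbf p_i,\psi_i)$ of mean field $b_i$, whose energy density $w_i$ has mean at most $f(b_i)+\eps/(2|\Omega|)$. Extend it as a constant along $\n_i$.

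We need smooth cut-offs with values in $[0,1]$. Let $\xi_i$ and $\zeta_i$ be supported in the interior of $T_i$, with $\xi_i=1$ on a slightly smaller tetrahedron $T_i'$ and $\zeta_i=1$ on the support of $\xi_i$. Let $\xi_0$ vanish on $\Omega$ and equal 1 outside a slightly larger cube. Define
\begin{align}
\A^R(x)&=R\A(x/R)+\sum_i\zeta_i(x/R)\,\mathbf p_i(x),\nonumber\\
\varphi^R(x)&=\xi_0(x/R)+\sum_i\xi_i(x/R)\,e^{i\theta_i^R(x)}\psi_i(x).\label{path}
\end{align}
Both $\A^R$ and $\varphi^R-1$ are continuous in $H^1$ for $R>0$. They tend to zero in $H^1$ as $R\to0$, because they are supported in a ball of radius $O(R)$, $|\psi_i|\le1$ and $\mathbf p_i\in H^1_{\rm loc}\subset L^6_{\rm loc}$. So (\ref{path}) is a path that starts at the vacuum.

On $RT_i'$ the energy density is exactly $w_i$. On the rest of $RT_i$, for large $R$, it is at most $C(1+b_i^2+w_i+|\mathbf p_i|^2)$, with $C$ independent of the cut-offs. This bound is periodic and has a finite mean. Outside $R\Omega$, the energy density vanishes except on a thin shell, where it is at most $\beta/8+O(R^{-2})$. By making the transition regions thin enough, we obtain
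\be
\limsup_{R\to\infty}R^{-3}\cE[\A^R,\varphi^R]\le\cF[\A]+\eps .\label{Epath}
\ee
The sum in $\A^R$ has $H^1$ norm $O(R^{3/2})$. After an integration by parts in the cross term,
\be
\cH[\A^R]=R^4\,\cH[\A]+O(R^3).\label{Hpath}
\ee
The helicity takes every positive value along the path. Hence (\ref{Epath}) and (\ref{Hpath}) give $\limsup I(h)/h^{3/4}\le K$. The opposite inequality follows from (\ref{VK}), and (II) is proved.

\subsection*{The barrier}

By (\ref{VK}), every configuration obeys
\[
U\ge\left(1-\frac\mu2C_\eps\right)\cE-(1+\eps)\frac\mu2\left(\cE/K\right)^{4/3}.
\]
For small $\mu$, the right side rises from zero to a single maximum as $\cE$ grows. A path cannot reach $U<0$ without passing this value of $\cE$, so
\[
\Delta(\mu)\ge\frac{(1-\mu C_\eps/2)^4}{(1+\eps)^3}\,\frac{27K^4}{32\mu^3}.
\]

Along (\ref{path}), on the other hand, for all $R\ge0$ and $\mu\le2$,
\[
U\le\left(\cF[\A]+2\eps+C\mu\right)R^3-\frac\mu2\cH[\A]R^4+C,
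\]
where $C$ now depends on the path. Maximizing over $R$ gives
\[
\Delta(\mu)\le\frac{27}{32\mu^3}\,\frac{\left(\cF[\A]+2\eps+C\mu\right)^4}{\cH[\A]^3}+C .
\]
We let $\mu\to0$, then $\eps\to0$, and finally take the infimum over $\A$. This proves the limit in (\ref{main}). The two-sided bound in (\ref{main}) follows from this limit together with (\ref{low2}), (\ref{up2}) and (\ref{up0}). The proof of (III) is complete.

\section{Dependence on the Higgs mass, and tunnelling}

For $\beta\le1$ we have $f=f_\gamma$ with $\gamma=\sqrt\beta/2$. The substitution $\A\to\sqrt\beta\,\A$ in (\ref{K}) then gives $\Gamma(\beta)=\beta\,\Gamma(1)$. For $\beta\ge1$, eq. (\ref{fg}) gives $\Gamma(\beta)\ge\Gamma(1)$.

For an explicit lower bound we use the sharp curl-Sobolev inequality of Wang and Zhang \cite{WZ}. On the unit three-sphere it states that $\|\B\|_{3/2}^2\ge2(2\pi^2)^{1/3}|\cH|$, with equality for the Hopf field. Both sides are conformally invariant, so the same inequality holds in $\mathbb R^3$. Combined with (\ref{f32}), it gives
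\be
K^4\ge\frac{256\pi^2}{27}\gamma^2,\qquad\Gamma(\beta)\ge2\pi^2\min(1,\beta).\label{WZb}
\ee
Only our explicit lower constants depend on \cite{WZ}.

For an upper bound we take the spherical droplet of \cite{RT,Rub}, reviewed in \cite{SS}. In a ball of radius $R$, put
\[
\B=k\,\curl(\Psi x)+\curl\curl(\Psi x),\qquad\Psi=j_1(kr)\cos\theta,\qquad kR=z,
\]
where $z=4.4934\ldots$ is the first positive zero of $j_1$. This field obeys $\curl\B=k\B$ and is tangent to the boundary. We extend it by zero. Its helicity is $h=\|\B\|_2^2/k$, so (\ref{normal}) gives
\[
\cF\le\frac{zh}{2R}+\frac{\pi\beta R^3}{6}.
\]
Minimizing over $R$ at fixed $h$, we find $\Gamma(1)\le\pi z^3/6<47.6$.

In the notation of \cite{SS}, the least energy at $\beta=1$ is therefore asymptotic to a constant times $N_{CS}^{3/4}M/q^2$, and this constant lies between $97.9$ and $122.1$. The lower bound proposed there is $39.7$, and the numerical fit reported there is $118.83$.

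Now let $\beta\ge2$. In this paragraph, constants do not depend on $\beta$. In a uniform field $b\ge1$, place one unit vortex in each square cell of area $2\pi/b$. The phase $\theta$ can be chosen so that $\nabla\theta-\A$ is the rotated gradient of the periodic Green function. Then $|\nabla\theta-\A|\le C/r$, where $r$ is the distance to the nearest vortex. With $|\psi|=\min(1,\sqrt\beta\,r)$, the scalar energy of a cell is at most $C\ln\beta$. Thus
\[
f(b)\le\frac{b^2}2+Cb\ln\beta,
\]
and convexity extends this bound to $0\le b\le1$. Inserting $\A=(\ln\beta)\A_0$ in (\ref{K}), with $\A_0$ fixed, gives $K^4\le C\ln^2\beta$. This completes the proof of (IV).

By contrast, suppose that $\B$ is confined to a region where $\varphi=0$, as in the thin-wall solitons of \cite{RT,SS}. Then $w\ge\frac12|\B|^2+\frac\beta8$ on this region, and the argument for (\ref{WZb}) gives $\cE^4\ge\frac{64}{27}\pi^2\beta\,|\cH|^3$ for every $\beta$. For large $\beta$ and large $N_{CS}$, networks of vortices therefore have lower energy than all such configurations. This confirms the possibility raised in \cite{SS}, with the logarithmic dependence on $\beta$ suggested there on physical grounds.

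We turn to tunnelling. In the temporal gauge the kinetic energy is $\frac12\|\dot\A\|_2^2+\frac12\|\dot\varphi\|_2^2$. The usual WKB exponent \cite{WKB} is then
\be
S(\mu)=\inf\ 2\int\sqrt{2U_+}\ \left(\|\dot\A\|_2^2+\|\dot\varphi\|_2^2\right)^{1/2}d\tau,\label{wkb}
\ee
where $U_+=\max(U,0)$. The infimum is over paths from the vacuum to $U<0$ that are absolutely continuous in $L^2$. On the path (\ref{drop}), both $U_+$ and the squared speed are at most $C(R+R^3)$. Integrating up to $R=C/\mu$ gives $S\le C\mu^{-4}$.

For the lower bound, (II) and (\ref{crude}) imply that every configuration with $\cH=h>0$ obeys $h/\cE\le(1+\eps)h^{1/4}/K+C_\eps$. That is,
\[
\frac U\cE\ge\Phi(h)\equiv1-\frac\mu2C_\eps-(1+\eps)\frac{\mu h^{1/4}}{2K}.
\]
At the end of a path $\Phi(\cH)<0$, so $\cH$ sweeps the whole interval on which $\Phi>0$. Also
\[
|\dot\cH|=2\left|\int\B\cdot\dot\A\right|\le2\sqrt{2\cE}\,\|\dot\A\|_2 .
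\]
The integrand in (\ref{wkb}), including the factor 2, is thus at least $\sqrt{U_+/\cE}\,|\dot\cH|$. Using $\int_0^1(1-t^{1/4})^{1/2}dt=128/315$, we obtain for small $\mu$
\[
S\ge\int_0^\infty\sqrt{\Phi_+(h)}\,dh=\frac{128}{315}\left(1-\frac\mu2C_\eps\right)^{9/2}\left(\frac{2K}{(1+\eps)\mu}\right)^4 .
\]
Letting $\mu\to0$ and then $\eps\to0$, and using (\ref{WZb}), we arrive at (\ref{Sb}). This proves (V).

\section{Concluding Comments}

The consistency conditions on the background can now be stated for the full classical model. For $c^2\le0$, the vacuum is an absolute minimum of a conserved charge. For $0<c^2<4M^2$, it is stable against all sufficiently small finite-energy disturbances, but states of arbitrarily negative energy lie beyond a finite barrier. For $c^2\ge4M^2$, there is no barrier. The middle range is excluded by the criterion of \cite{BBBH} and admitted by the free-field analysis of \cite{CMNP}. In the Higgs model it is exactly the range of metastability.

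In physical units, for $m_H\le M$ and $\mu\to0$ at fixed masses, the barrier is
\[
\Delta\simeq8\,\Gamma(1)\,\frac{\lambda a^4}{\mu^3}.
\]
It depends only on $\mu$ and on the condensation energy $\lambda a^4$. The tunnelling exponent is asymptotically at least $1216\,\lambda a^4/\mu^4$. A heavier Higgs boson helps little, since at fixed $M$ and $q$ the coefficient of $\mu^{-3}$ grows at most as $\ln^2(m_H/M)$.

These results concern the classical energy and the leading WKB exponent. We have not included loop corrections, and reading $e^{-S}$ as the suppression of a decay rate is the usual semiclassical approximation. The constant $\Gamma(1)$ is fixed by an explicit variational problem, but we have only bracketed its value. Finding that value, the exact coefficient of $S$, and a static solution at the top of the barrier remain open problems.

\begin{thebibliography}{99}
\bibitem{CK} D. Colladay and V.A. Kosteleck\'y, Phys. Rev. D 55 (1997) 6760; Phys. Rev. D 58 (1998) 116002.
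\bibitem{CFJ} S.M. Carroll, G.B. Field and R. Jackiw, Phys. Rev. D 41 (1990) 1231.
\bibitem{AK} C. Adam and F.R. Klinkhamer, Nucl. Phys. B 607 (2001) 247, hep-ph/0101087.
\bibitem{BBBH} A.P. Ba\^eta Scarpelli, H. Belich, J.L. Boldo and J.A. Helay\"el-Neto, Phys. Rev. D 67 (2003) 085021, hep-th/0204232.
\bibitem{Alf} J. Alfaro, A.A. Andrianov, M. Cambiaso, P. Giacconi and R. Soldati, Int. J. Mod. Phys. A 25 (2010) 3271.
\bibitem{CMNP} D. Colladay, P. McDonald, J.P. Noordmans and R. Potting, Phys. Rev. D 95 (2017) 025025, arXiv:1610.00169.
\bibitem{Fer} M.M. Ferreira Jr., J.A. Helay\"el-Neto, C.M. Reyes, M. Schreck and P.D.S. Silva, Phys. Lett. B 804 (2020) 135379, arXiv:2001.04706.
\bibitem{RT} V.A. Rubakov and A.N. Tavkhelidze, Phys. Lett. B 165 (1985) 109; Theor. Math. Phys. 65 (1985) 1141.
\bibitem{Rub} V.A. Rubakov, Prog. Theor. Phys. 75 (1986) 366; V.A. Matveev, V.A. Rubakov, A.N. Tavkhelidze and V.F. Tokarev, Teor. Mat. Fiz. 69 (1986) 3.
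\bibitem{SS} M. Schmid and M. Shaposhnikov, \emph{Anomalous Abelian solitons}, hep-th/0702101.
\bibitem{VK} A.F. Vakulenko and L.V. Kapitanskii, Sov. Phys. Dokl. 24 (1979) 433.
\bibitem{Stein} P.A. Tomas, Bull. Amer. Math. Soc. 81 (1975) 477; E.M. Stein, \emph{Harmonic Analysis}, Princeton University Press (1993), Chapter IX.
\bibitem{FJMM} A.J. Fern\'andez, L. Jeanjean, R. Mandel and M. Mari\c{s}, J. Differential Equations 330 (2022) 1.
\bibitem{GL} S. Baldo, R.L. Jerrard, G. Orlandi and H.M. Soner, arXiv:1102.4650; see also S. Fournais and A. Kachmar, arXiv:1109.1287, and S. Conti, F. Otto and S. Serfaty, arXiv:1507.00836.
\bibitem{Bog} E.B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.
\bibitem{prof} P. G\'erard, ESAIM Control Optim. Calc. Var. 3 (1998) 213; T. Hmidi and S. Keraani, Int. Math. Res. Not. 2005, no. 46, 2815.
\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.
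\bibitem{WKB} T. Banks, C.M. Bender and T.T. Wu, Phys. Rev. D 8 (1973) 3346; S. Coleman, Phys. Rev. D 15 (1977) 2929.
\end{thebibliography}

\end{document}
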